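\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\Ys}{\dot Y^{*}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Resolvent estimates for magnetic operators]
{A short proof of the uniform resolvent estimates for magnetic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of D'Ancona and Yin on the
  resolvent of $H=(i\partial+A(x))^{2}+V(x)$ on $\mathbb{R}^{n}$,
  $n\ge3$, which asserts that
  \begin{equation*}
    \|(H-z)^{-1}\phi\|_{L^{q}}\lesssim
    |z|^{\frac n2(\frac1p-\frac1q)-1}(1+|z|^{\gamma})\|\phi\|_{L^{p}}
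  \end{equation*}
  in the whole Kenig--Ruiz--Sogge range. We recover both of their
  cases, $\gamma=\frac12\frac{n-1}{n+1}$ and $\gamma=\frac{n-1}{4n}$,
  under the same hypotheses and with the weak type endpoint bounds.
  The second case previously required an endpoint Frank--Simon
  estimate, proved with spherical harmonics and Bessel asymptotics
  uniform in the order. We obtain it by cutting the source at a
  suitable radius, and using the Agmon--H\"{o}rmander estimate on the
  inner part and the size of the free kernel on the outer part.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $L^{2}$ norm of the free resolvent $R_{0}(z)=(-\Delta-z)^{-1}$
blows up as $z$ tends to the half line $[0,\infty)$, but its norm
between suitable Lebesgue spaces does not. This fact is a basic tool in
unique continuation, in scattering theory and in the study of complex
eigenvalues. In dimension $n\ge3$, Kenig, Ruiz and Sogge \cite{KRS} and
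Guti\'{e}rrez \cite{Gut} proved that
\begin{equation}\label{eq:KRS}
  \textstyle
  \|R_{0}(z)\phi\|_{L^{q}}\lesssim|z|^{\theta(p,q)}\|\phi\|_{L^{p}},
  \qquad
  \theta(p,q)=\frac n2(\frac1p-\frac1q)-1,
\end{equation}
for all $z\in\mathbb{C}\setminus[0,\infty)$ and all exponents in
\begin{equation*}
  \textstyle
  \Delta(n)=\left\{(\frac1p,\frac1q)\in[0,1]^{2}:\
  \frac2{n+1}\le\frac1p-\frac1q\le\frac2n,\
  \frac1p>\frac{n+1}{2n},\ \frac1q<\frac{n-1}{2n}\right\}.
\end{equation*}
This set is a trapezoid with two sides removed. One of them is the
segment $\{\frac1{p_{B}}\}\times[\frac1{q_{A}},\frac1{q_{B}}]$, called
$AB$ in \cite{DY}, where
\begin{equation*}
  p_{B}=\frac{2n}{n+1},\qquad
  q_{B}=\frac{2n(n+1)}{(n-1)^{2}},\qquad
  q_{A}=\frac{2n}{n-3}
\end{equation*}
(so $q_{A}=\infty$ if $n=3$). The other is the dual segment $A'B'$.
On these two sides \eqref{eq:KRS} survives as a restricted weak type
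estimate \cite{Gut,RXZ,KL}.

For $-\Delta+V$ with scaling critical potentials, estimates of this
kind are due to Bouclet and Mizutani \cite{BM} and Mizutani \cite{Miz}.
Ionescu and Schlag \cite{IS} allow first order perturbations in a
limiting absorption principle based on the Stein--Tomas theorem. For
the magnetic operator
\begin{equation}\label{eq:H}
  H=(i\partial+A(x))^{2}+V(x),
  \qquad
  R(z)=(H-z)^{-1},
\end{equation}
with $A$ and $V$ real valued, Garc\'{\i}a \cite{Gar} obtained
$L^{p}$--$L^{q}$ bounds at fixed frequency in a triangle contained in
$\Delta(n)$, and Fanelli, Zhang and Zheng \cite{FZZ} treated the
Aharonov--Bohm field in the plane. D'Ancona and Yin \cite{DY} then
reached all of $\Delta(n)$ and all frequencies, with a loss for large
$|z|$. The purpose of this note is to give a simpler proof of their
theorem. Its hypotheses go back to \cite{DA}.

\medskip
\textbf{Assumption (H)}.
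The dimension is $n\ge3$. The operator \eqref{eq:H} is nonnegative,
is selfadjoint on the domain $H^{2}(\mathbb{R}^{n})$, and has no
resonance at $0$. For some $\mu>1$ and $\delta>0$, the weight
$w(x)=\bra{\log|x|}^{\mu}\bra{x}^{\delta}$ and the field
$B=[\partial_{j}A_{k}-\partial_{k}A_{j}]$ satisfy
\begin{equation*}
  w|x|^{2}(V+i\partial\cdot A)\in L^{\infty},\qquad
  w\,x^{T}B\in L^{\infty},\qquad
  w|x|A\in L^{\infty}\cap\dot H^{1/2}_{2n}.
\end{equation*}

\begin{definition}[Resonance]
  We say that $H$ has a \emph{resonance} at $0$ if $Hv=0$ has a nonzero
  distributional solution
  $v\in H^{2}_{loc}(\mathbb{R}^{n}\setminus0)\cap H^{1}_{loc}$ such
  that $|x|^{\frac n2-2-\sigma}v$ and
  $|x|^{\frac n2-1-\sigma}\partial v$ belong to $L^{2}$ for all
  sufficiently small $\sigma>0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{DY}}]\label{the:main}
  Suppose that \textbf{(H)} holds, together with one of the conditions
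  \begin{align}
    \one{|x|\ge1}|x|^{1/2}A&\in L^{s}
    &&\text{for some }\ 0<s<s_{0}:=\tfrac{2n(n+1)}{3n-1},
    \label{eq:case1}\\
    \one{|x|\ge1}|x|^{1+\frac{n-1}{2n}+\delta}A&\in L^{\infty}
    &&\text{for some }\ \delta>0.
    \label{eq:case2}
  \end{align}
  Put $\gamma=\frac12\frac{n-1}{n+1}$ in case \eqref{eq:case1} and
  $\gamma=\frac{n-1}{4n}$ in case \eqref{eq:case2}. Then, uniformly in
  $z\in\mathbb{C}\setminus[0,\infty)$,
  \begin{equation}\label{eq:strong}
    \textstyle
    \|R(z)\phi\|_{L^{q}}\lesssim
    |z|^{\theta(p,q)}(1+|z|^{\gamma})\|\phi\|_{L^{p}},
    \qquad
    (\frac1p,\frac1q)\in\Delta(n).
  \end{equation}
  On the sides $AB$ and $A'B'$, that is for $q_{B}\le q\le q_{A}$,
  \begin{align}
    \|R(z)\phi\|_{L^{q,\infty}}&\lesssim
    |z|^{\theta(p_{B},q)}(1+|z|^{\gamma})\|\phi\|_{L^{p_{B},1}},
    \label{eq:weak}\\
    \|R(z)\phi\|_{L^{p_{B}',\infty}}&\lesssim
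    |z|^{\theta(p_{B},q)}(1+|z|^{\gamma})\|\phi\|_{L^{q',1}}.
    \label{eq:weakdual}
  \end{align}
\end{theorem}

\begin{remark}[Results taken from the literature]
  Besides textbook material, we quote two theorems. One is the
  restricted weak type estimate for $R_{0}$
  (Theorem \ref{the:free}), which is the free case of the problem. The
  other is D'Ancona's weighted $L^{2}$ estimate
  (Theorem \ref{the:DA}), whose free case is the Agmon--H\"{o}rmander
  estimate. The proof in \cite{DY} starts from the same two theorems.
  We use no result of \cite{DY}.
\end{remark}

We close the Introduction with an outline of the argument. Write
$H=-\Delta+W$, let $C_{j}=\{2^{j}\le|x|<2^{j+1}\}$, and define
\begin{equation*}
  \|f\|_{\Ys}=\sum_{j\in\mathbb{Z}}2^{j/2}\|f\|_{L^{2}(C_{j})}.
\end{equation*}
The space $\Ys$ is contained in $L^{p_{B},1}$, and $WR(z)$ is bounded
on $\Ys$ by D'Ancona's estimate. Thus the identity
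\begin{equation*}
  R=R_{0}\bigl[I-(I-WR)WR_{0}\bigr]
\end{equation*}
reduces Theorem \ref{the:main} to a single bound, for
$WR_{0}:L^{p_{B},1}\to\Ys$. Combining the iterated resolvent identity
with weighted $L^{2}$ estimates is a known strategy, see \cite{BM,DY};
in \cite{DY} the identity is expanded into six perturbative terms,
which are estimated in turn.

The main simplification concerns case \eqref{eq:case2}, where one needs
the size of $\partial R_{0}(z)\phi$ in $L^{2}$ of a ball. For the low
frequency part of $R_{0}$, this is found in \cite[Section 2.2]{DY} by
proving an endpoint form of a mixed norm inequality of Frank and Simon
\cite{FS}, through an analysis of Bessel functions near their turning
points, and then localizing it in angular momentum. Lemma
\ref{lem:local} below gives the required bound directly, so that the
mixed norm inequality is not needed (and is not reproved here). Its
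proof balances a growing and a decaying estimate on characteristic
functions. This device is Bourgain's \cite{Bou}, and it is applied to
dyadic pieces of the resolvent kernel in \cite{RXZ}; we apply it to the
position of the source. In case \eqref{eq:case1} we follow \cite{DY} in
combining Guti\'{e}rrez's estimate with H\"{o}lder's inequality, with
the first resolvent identity in place of their frequency decomposition.

\section{Bounds for the free resolvent}\label{sec:free}

From now on $n\ge3$ and $z\in\mathbb{C}\setminus[0,\infty)$. Implicit
constants may depend on $n$, the exponents and the potentials, but not
on $z$ or on the radii $r,\rho$. Resolvents are applied only to $L^{2}$
functions. By density, it suffices to prove Theorem \ref{the:main} for
\emph{simple} $\phi$, that is, for finite linear combinations of
characteristic functions of sets of finite measure. We use the
conventions $L^{\infty,\infty}=L^{\infty}$ and $L^{1,1}=L^{1}$.

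\subsection{Known estimates}

\begin{theorem}[\cite{Gut,RXZ,KL}]\label{the:free}
  For $q_{B}\le q\le q_{A}$ we have
  \begin{equation}\label{eq:free}
    \|R_{0}(z)\phi\|_{L^{q,\infty}}\lesssim
    |z|^{\theta(p_{B},q)}\|\phi\|_{L^{p_{B},1}}.
  \end{equation}
\end{theorem}

For $q=q_{B}$ see \cite[Theorem 6]{Gut} or \cite[Theorem 1.4]{KL}, and
for $q=q_{A}$ see \cite[Theorem 1]{RXZ}. The other values follow since
$\|u\|_{L^{q,\infty}}$ is log-convex in $1/q$. Note that
$\theta(p_{B},q_{B})=-\frac1{n+1}$ and $\theta(p_{B},q_{A})=0$.

The scale invariant form of the Agmon--H\"{o}rmander estimate
\cite{AH} is
\begin{equation}\label{eq:AH}
  \|\partial R_{0}(z)f\|_{L^{2}(|x|<r)}\lesssim r^{1/2}\|f\|_{\Ys},
  \qquad r>0.
\end{equation}
It also follows by scaling from the case $A=V=0$ of
Theorem \ref{the:DA} below.

The operator $\partial R_{0}(z)$ is convolution with
\begin{equation*}
  G_{z}(x)=-(2\pi)^{-\frac n2}\frac{x}{|x|^{n}}\,
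  \zeta^{\frac n2}K_{\frac n2}(\zeta),
  \qquad
  \zeta=|x|\sqrt{-z},\quad \operatorname{Re}\zeta>0.
\end{equation*}
The Macdonald function $K_{n/2}$ is $O(|\zeta|^{-n/2})$ for
$|\zeta|\le1$ and $O(|\zeta|^{-1/2}e^{-\operatorname{Re}\zeta})$ for
$|\zeta|\ge1$, see \cite[p.~339]{KRS}. Hence
$|G_{z}(x)|\lesssim
|x|^{1-n}(1+|\zeta|)^{\frac{n-1}2}e^{-\operatorname{Re}\zeta}$,
and in particular
\begin{gather}
  |G_{z}(x)|\lesssim|x|^{1-n}+|z|^{\frac{n-1}4}|x|^{-\frac{n-1}2},
  \label{eq:ker}\\
  |G_{-|z|}(x)|\lesssim|x|^{1-n},
  \qquad
  \|G_{-|z|}\|_{L^{1}}\lesssim|z|^{-1/2}.
  \label{eq:kerneg}
\end{gather}

Finally, H\"{o}lder's inequality in Lorentz spaces gives
\begin{equation}\label{eq:holder}
  \|u\|_{L^{2}(|x|<r)}\lesssim r^{\frac n2-\frac nq}\|u\|_{L^{q,\infty}},
  \qquad 2<q\le\infty,
\end{equation}
and
$\|\one{C_{j}}f\|_{L^{p_{B},1}}\lesssim
|C_{j}|^{\frac1{2n}}\|f\|_{L^{2}(C_{j})}$.
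As $L^{p_{B},1}$ is normable, summation over $j$ yields
\begin{equation}\label{eq:embed}
  \|f\|_{L^{p_{B},1}}\lesssim\|f\|_{\Ys}.
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, the Riesz potential
$I_{1}\phi=|x|^{1-n}*\phi$ maps $L^{p_{B}}$ to $L^{p_{B}'}$. Thus
\eqref{eq:holder} with $q=p_{B}'=\frac{2n}{n-1}$ gives
\begin{equation}\label{eq:riesz}
  \|I_{1}\phi\|_{L^{2}(|x|<r)}\lesssim r^{1/2}\|\phi\|_{L^{p_{B}}}.
\end{equation}

\subsection{A local estimate for the gradient}

\begin{lemma}\label{lem:local}
  For all simple $\phi$ and all $r>0$,
  \begin{equation}\label{eq:local}
    \|\partial R_{0}(z)\phi\|_{L^{2}(|x|<r)}\lesssim
    r^{1/2}\Bigl(1+\bigl(r|z|^{1/2}\bigr)^{\frac{n-1}{2n}}\Bigr)
    \|\phi\|_{L^{p_{B},1}}.
  \end{equation}
\end{lemma}

\begin{proof}
  We may assume $\phi\ge0$. Then
  $\phi=\int_{0}^{\infty}\one{\{\phi>t\}}dt$ and
  $\|\phi\|_{L^{p_{B},1}}\simeq\int_{0}^{\infty}|\{\phi>t\}|^{1/p_{B}}dt$,
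  so it is enough to consider $\phi=\one{E}$ with $0<|E|<\infty$. Put
  $N=r|z|^{1/2}$. For a radius $\rho>0$ to be chosen, let
  $E_{1}=E\cap\{|y|<\rho\}$ and $E_{2}=E\setminus E_{1}$.

  For the inner part, \eqref{eq:AH} gives
  \begin{equation}\label{eq:inner}
    r^{-1/2}\|\partial R_{0}(z)\one{E_{1}}\|_{L^{2}(|x|<r)}
    \lesssim\sum_{2^{j}<\rho}2^{j/2}|E|^{1/2}
    \lesssim\rho^{1/2}|E|^{1/2}.
  \end{equation}
  For the outer part, observe that
  \begin{equation*}
    \int_{|x|<r}|x-y|^{1-n}dx\lesssim r^{n}|y|^{1-n}
    \qquad\text{for every } y\ne0.
  \end{equation*}
  Indeed, if $|y|\ge2r$ then $|x-y|\ge|y|/2$, and if $|y|<2r$ the
  integral is $O(r)$. We apply \eqref{eq:ker}, using \eqref{eq:riesz}
  for its first term and Minkowski's inequality for the second, and get
  \begin{equation}\label{eq:outer}
  \begin{split}
    r^{-1/2}\|\partial R_{0}(z)\one{E_{2}}\|_{L^{2}(|x|<r)}
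    &\lesssim|E|^{1/p_{B}}
    +|z|^{\frac{n-1}4}r^{\frac{n-1}2}\int_{E_{2}}|y|^{-\frac{n-1}2}dy\\
    &\le|E|^{1/p_{B}}+(N/\rho)^{\frac{n-1}2}|E|.
  \end{split}
  \end{equation}
  Now choose $\rho^{n}=N^{n-1}|E|$. Since
  $\frac1{p_{B}}=\frac12+\frac1{2n}$, we have
  \begin{equation*}
    \rho^{1/2}|E|^{1/2}=(N/\rho)^{\frac{n-1}2}|E|
    =N^{\frac{n-1}{2n}}|E|^{1/p_{B}},
  \end{equation*}
  and the sum of \eqref{eq:inner} and \eqref{eq:outer} gives
  \eqref{eq:local}.
\end{proof}

\section{Bounds for the perturbed resolvent}\label{sec:pert}

Expanding the square in \eqref{eq:H}, we find $H=-\Delta+W$ with
\begin{equation*}
  W=a\cdot\partial+b,\qquad a=2iA,\qquad b=V+i\partial\cdot A+|A|^{2}.
\end{equation*}
Both $H$ and $-\Delta$ have domain $H^{2}$, so $W$ maps $H^{2}$ to
$L^{2}$. By \textbf{(H)},
\begin{equation}\label{eq:coeff}
  2^{j}\|a\|_{L^{\infty}(C_{j})}+2^{2j}\|b\|_{L^{\infty}(C_{j})}
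  \lesssim\bra{j}^{-\mu},\qquad j\in\mathbb{Z}.
\end{equation}
The right hand side is summable, and therefore, for a vector field $v$
and a function $u$,
\begin{equation}\label{eq:mult}
  \|a\cdot v\|_{\Ys}\lesssim\sup_{r>0}r^{-\frac12}\|v\|_{L^{2}(|x|<r)},
  \qquad
  \|bu\|_{\Ys}\lesssim\sup_{r>0}r^{-\frac32}\|u\|_{L^{2}(|x|<r)}.
\end{equation}
The remaining conditions in \textbf{(H)} are needed only for the next
theorem. It is part of \cite[Theorem 1.2]{DA}, where the opposite sign
convention is used for $A$.

\begin{theorem}[\cite{DA}]\label{the:DA}
  Assume \textbf{(H)} and let $f\in L^{2}\cap\Ys$. Then, uniformly in
  $r>0$ and in $z\notin[0,\infty)$ with $|\operatorname{Im}z|\le1$,
  \begin{equation*}
    r^{-1}\|R(z)f\|_{L^{2}(|x|=r)}
    +r^{-1/2}\|\partial R(z)f\|_{L^{2}(|x|<r)}\lesssim\|f\|_{\Ys}.
  \end{equation*}
\end{theorem}

As observed in \cite{DY}, analyticity removes the restriction on
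$\operatorname{Im}z$. We include the argument.

\begin{lemma}\label{lem:WR}
  Under \textbf{(H)}, we have $\|WR(z)f\|_{\Ys}\lesssim\|f\|_{\Ys}$ for
  all $f\in L^{2}\cap\Ys$ and all $z\in\mathbb{C}\setminus[0,\infty)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:mult}, it suffices to show that
  \begin{equation}\label{eq:ball}
    \|\partial^{\alpha}R(z)f\|_{L^{2}(|x|<r)}\lesssim
    r^{\frac32-|\alpha|}\|f\|_{\Ys},\qquad|\alpha|\le1.
  \end{equation}
  For $|\operatorname{Im}z|\le1$ this follows from
  Theorem \ref{the:DA}, after an integration in the radius if
  $\alpha=0$. Let $g\in C_{c}^{\infty}(\{|x|<r\})$ with
  $\|g\|_{L^{2}}=1$. The function
  $F(z)=\bra{R(z)f,\partial^{\alpha}g}$ is holomorphic off the real
  axis, and for $|\operatorname{Im}z|\ge1$ it is bounded by
  $\|f\|_{L^{2}}\|\partial^{\alpha}g\|_{L^{2}}$. By the
  Phragm\'{e}n--Lindel\"{o}f principle, the estimate
  $|F|\lesssim r^{\frac32-|\alpha|}\|f\|_{\Ys}$ passes from the lines
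  $\operatorname{Im}z=\pm1$ to the half planes
  $\pm\operatorname{Im}z\ge1$. Taking the supremum over $g$ gives
  \eqref{eq:ball} there.
\end{proof}

\begin{lemma}\label{lem:WR0}
  Under the hypotheses of Theorem \ref{the:main}, every simple $\phi$
  satisfies
  \begin{equation*}
    \|WR_{0}(z)\phi\|_{\Ys}\lesssim
    (1+|z|^{\gamma})\|\phi\|_{L^{p_{B},1}}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\|\phi\|_{L^{p_{B},1}}=1$ and $u=R_{0}(z)\phi$. Estimates
  \eqref{eq:free} and \eqref{eq:holder} with $q=q_{A}$ give
  $\|u\|_{L^{2}(|x|<r)}\lesssim r^{3/2}$, so that
  $\|bu\|_{\Ys}\lesssim1$ by \eqref{eq:mult}. It remains to bound
  $a\cdot\partial u$.

  \emph{Case \eqref{eq:case2}.} By Lemma \ref{lem:local} with
  $r=2^{j+1}$,
  \begin{equation*}
    \|a\cdot\partial u\|_{\Ys}\lesssim
    \sum_{j\in\mathbb{Z}}2^{j}\|a\|_{L^{\infty}(C_{j})}
    \Bigl(1+2^{j\frac{n-1}{2n}}|z|^{\frac{n-1}{4n}}\Bigr)
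    \lesssim1+|z|^{\frac{n-1}{4n}}.
  \end{equation*}
  Here we summed over $j<0$ using \eqref{eq:coeff}, and over $j\ge0$
  using \eqref{eq:case2}.

  \emph{Case \eqref{eq:case1}.} The first resolvent identity at the
  points $z$ and $-|z|$ gives
  \begin{equation*}
    \partial u=v_{1}+v_{2},\qquad
    v_{1}=G_{-|z|}*\phi,\qquad
    v_{2}=(z+|z|)\,G_{-|z|}*u.
  \end{equation*}
  By \eqref{eq:kerneg} we have $|v_{1}|\lesssim I_{1}|\phi|$, hence
  $\|a\cdot v_{1}\|_{\Ys}\lesssim1$ by \eqref{eq:riesz} and
  \eqref{eq:mult}. The $L^{1}$ bound in \eqref{eq:kerneg} and
  \eqref{eq:free} with $q=q_{B}$ give
  \begin{equation*}
    \|v_{2}\|_{L^{q_{B},\infty}}\lesssim
    |z|^{1/2}\|u\|_{L^{q_{B},\infty}}\lesssim
    |z|^{\frac12-\frac1{n+1}}=|z|^{\gamma}.
  \end{equation*}
  Put $h_{j}=\one{C_{j}}|x|^{1/2}|a|$. Since
  $\frac1{s_{0}}+\frac1{q_{B}}=\frac12$, H\"{o}lder's inequality shows
  that
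  \begin{equation*}
    \|a\cdot v_{2}\|_{\Ys}\le\sum_{j}\|h_{j}v_{2}\|_{L^{2}}
    \lesssim|z|^{\gamma}\sum_{j}\|h_{j}\|_{L^{s_{0},2}}.
  \end{equation*}
  To see that the last sum is finite, note that
  $\|h_{j}\|_{L^{\infty}}\lesssim2^{-j/2}$ by \eqref{eq:coeff}. For
  $j<0$ this gives
  \begin{equation*}
    \|h_{j}\|_{L^{s_{0},2}}\lesssim2^{-j/2}|C_{j}|^{1/s_{0}}
    \simeq2^{j\frac{n-1}{n+1}}.
  \end{equation*}
  For $j\ge0$ we have $\|h_{j}\|_{L^{s}}\lesssim1$ by \eqref{eq:case1}.
  The decreasing rearrangement of $h_{j}$ then satisfies
  $h_{j}^{*}(t)\lesssim\min\{2^{-j/2},t^{-1/s}\}$, and since $s<s_{0}$,
  \begin{equation*}
    \|h_{j}\|_{L^{s_{0},2}}
    =\Bigl(\int_{0}^{\infty}\bigl(t^{1/s_{0}}h_{j}^{*}(t)\bigr)^{2}
    \frac{dt}t\Bigr)^{1/2}
    \lesssim2^{-\frac j2(1-\frac s{s_{0}})}.
  \end{equation*}
  Both series are geometric, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{the:main}}

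Let $\phi$ be simple and put $f=WR_{0}(z)\phi\in L^{2}\cap\Ys$. From
$(H-z)R_{0}(z)\phi=\phi+f$ and $(-\Delta-z)R(z)f=f-WR(z)f$ we obtain
\begin{equation*}
  R(z)\phi=R_{0}(z)\phi-R(z)f=R_{0}(z)\psi,
  \qquad
  \psi=\phi-f+WR(z)f.
\end{equation*}
By \eqref{eq:embed} and Lemmas \ref{lem:WR} and \ref{lem:WR0},
\begin{equation*}
  \|\psi\|_{L^{p_{B},1}}\lesssim
  \|\phi\|_{L^{p_{B},1}}+\|f\|_{\Ys}\lesssim
  (1+|z|^{\gamma})\|\phi\|_{L^{p_{B},1}}.
\end{equation*}
Applying \eqref{eq:free} to $\psi$ proves \eqref{eq:weak}. Since
$R(z)^{*}=R(\bar z)$, estimate \eqref{eq:weakdual} follows by duality.

Finally, let $(\frac1p,\frac1q)\in\Delta(n)$ and define
$q_{0}\in[q_{B},q_{A}]$ by
$\frac1{p_{B}}-\frac1{q_{0}}=\frac1p-\frac1q$. The conditions
$\frac1p>\frac1{p_{B}}$ and $\frac1q<\frac1{p_{B}'}$ say that
$(\frac1p,\frac1q)$ is an interior point of the segment of slope one
joining $(\frac1{p_{B}},\frac1{q_{0}})$ to
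$(\frac1{q_{0}'},\frac1{p_{B}'})$. At these two points,
\eqref{eq:weak} and \eqref{eq:weakdual} are restricted weak type
estimates with the same bound $C|z|^{\theta(p,q)}(1+|z|^{\gamma})$.
The Marcinkiewicz interpolation theorem
\cite[Chapter V, Theorem 3.15]{SW} gives this bound, up to a constant,
from $L^{p}$ to $L^{q,p}$. As $p<q$, we have $L^{q,p}\subset L^{q}$,
and \eqref{eq:strong} is proved. \qed

\end{document}
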